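\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rem}[df]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{pp}[df]{Proposition}
\newtheorem{lm}[df]{Lemma}

\newcommand{\mc}{\mathcal}
\newcommand{\bk}[1]{\langle {#1}\rangle}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\Cbb}{\mathbb C}
\numberwithin{equation}{section}

\title{Polynomial energy bounds and their failure\\ for $c=1$ Virasoro intertwining operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy
\setcounter{section}{-1}
\maketitle

\begin{abstract}
We show that an intertwining operator among irreducible unitary modules of a unitary VOA need not satisfy polynomial energy bounds. For the Virasoro VOA with $c=1$, the bounds hold exactly when three associated conjugacy classes of $SU(2)$ contain elements with product $1$. In all other cases we compute the exact growth rate of the primary field.
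\end{abstract}

\tableofcontents

\section{Introduction}

Polynomial energy bounds allow one to smear a formal field against smooth functions, and hence to pass from vertex operator algebras (VOAs) to operator algebras. A.~Wassermann \cite{Was98} obtained such bounds for the vector primary fields of $LSU(N)$ by compressing free fermions, and used them to compute Connes fusion. Energy bounds have since been proved for the intertwining operators of the Virasoro discrete series \cite{Loke94}, and for many intertwining operators of lattice VOAs, WZW-models and $W$-algebras \cite{TL04,Gui19b,Gui20b}.

For the vertex operators of a unitary VOA, the bounds were conjectured in \cite{CKLW18} to hold always; see \cite[Sec.~5.2]{IV26} and \cite{SL26} for recent work on that question. We consider the corresponding question for intertwining operators. In the terminology of \cite[Sec.~3.1]{Gui20a}, is every unitary VOA \emph{completely energy-bounded}? This property has had to be verified model by model (cf.\ \cite[Sec.~2.2.4]{AMT24}), and we know of no counterexample in the literature. The natural test cases are the Virasoro VOAs with $c\geq1$, for which even the right notion of fusion product is a delicate matter \cite{Ten19}.

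In this article we answer the question in the negative, and we settle the case $c=1$ completely. Let $\mc Y$ be a non-zero intertwining operator whose charge, source and target spaces are $L(1,p_1^2)$, $L(1,p_2^2)$ and $L(1,p_3^2)$. We prove that $\mc Y$ is energy-bounded if and only if there are $g_1,g_2,g_3\in SU(2)$ with $\tr\, g_i=2\cos2\pi p_i$ and $g_1g_2g_3=1$. Otherwise, the norm of every mode of the primary field on vectors of energy at most $E$ is
\begin{align*}
e^{(d+o(1))\sqrt E},\qquad \cosh d=\frac{|\cos2\pi p_1-\cos2\pi p_2\cos2\pi p_3|}{|\sin2\pi p_2\sin2\pi p_3|}
\end{align*}
(Thm.~\ref{main}). For example, for the primary field of weight $1/9$ from $L(1,1/64)$ to itself, this norm is $(2+\sqrt3+o(1))^{\sqrt E}$.

We realize the primary field as a compression of a field $\Psi$ on the Fock space of two free fermions. Away from its insertion point, $\Psi$ rotates the fermions by a matrix $C\in SL_2(\Cbb)$. Such monodromy fields go back to Sato, Miwa and Jimbo \cite{SMJ79}. The fact that their components are $c=1$ primary fields is due to Iorgov, Lisovyy and Teschner \cite{ILT15} and to Gavrylenko and Marshakov \cite{GM16}. The interior of the region where we find energy bounds is given by the fusion rule of Runkel and Watts \cite{RW01}; see \cite{RT00} for an approach to $c=1$ fusion through $SU(2)$ gauge transformations. Our contribution is the norm estimates. There are two obstacles.
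\begin{enumerate}
\item The description of $\Psi$ by its matrix elements gives no evident control of its operator norm.
\item Upper bounds pass to compressions, but lower bounds do not. Indeed, multiplying $C$ by non-unitary diagonal matrices changes the growth of $\Psi$, although it only rescales each compression.
\end{enumerate}

For the first, we construct $\Psi$ as a Heisenberg vertex operator placed between two smooth complex loops, which act on a scale of spaces as in \cite{GW84} (sections \ref{loops} and \ref{monodromy}). For the second, we test $\Psi$ on neutral states made of $M$ particles and $M$ holes, localized away from the insertion point. Their energy is about $M^2$, and they detect the action of $C$ on the zero weight space of the spin $M$ representation (section \ref{proofs}). The degenerate modules are easier and are treated first, in section \ref{degenerate}. We make no claim about $c>1$ or about rational VOAs.

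\section{Primary fields at $c=1$}

See \cite{FHL93,CKLW18,Gui19a} for unitary VOAs, their modules, and intertwining operators. Inner products $\bk{\cdot|\cdot}$ are linear in the first variable. An intertwining operator $\mc Y(w,z)=\sum_n\mc Y(w)_nz^{-n-1}$ among unitary modules is \textbf{energy-bounded} if for each homogeneous $w$ there are $K,t,r\geq0$ such that
\begin{align}\label{eb}
\|\mc Y(w)_n\xi\|\leq K(1+|n|)^t\|(1+L_0)^r\xi\|\qquad\text{for all }n,\xi.
\end{align}
The letter $K$ denotes constants that may change from line to line.

The irreducible unitary modules of the Virasoro VOA $L(1,0)$ are $W_p=W_{-p}=L(1,p^2)$, where $p\in\mathbb R$. Let $v_p$ be a unit lowest weight vector. We call $p$ \textbf{degenerate} if $2p\in\Zbb$. Let $F_p$ be the Fock module of the Heisenberg algebra $[\alpha_m,\alpha_n]=m\delta_{m,-n}$ with $\alpha_0=\sqrt2p$. It is a unitary $L(1,0)$-module by the Sugawara construction. We use the following facts \cite{FF84,KR87}.
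\begin{itemize}
\item If $p$ is non-degenerate, then $W_p$ is a Verma module and $F_p\simeq W_p$.
\item If $2m\in\Zbb$, then $F_m\simeq W_{|m|}\oplus W_{|m|+1}\oplus\cdots$.
\item If $2j\in\Zbb_{\geq0}$, the Verma module of weight $j^2$ has a singular vector at level $2j+1$, in which $L_{-1}^{2j+1}$ has non-zero coefficient.
\end{itemize}
On $W_p$ or $F_p$, let $P_E$ be the projection onto the levels $L_0-p^2\leq E$.

An intertwining operator $\mc Y$ has type $\binom{p_3}{p_1\,p_2}$ if its charge, source and target spaces are $W_{p_1},W_{p_2},W_{p_3}$. Write
\begin{align*}
\Phi=\mc Y(v_{p_1},1)=\sum_{n\in\Zbb}\phi_n,\qquad N(E)=\|P_E\Phi P_E\|,
\end{align*}
where $\phi_n$ lowers the level by $n$. Then $\Phi$ is a sesquilinear form $\bk{\Phi\xi|\eta}$ on $W_{p_2}\times W_{p_3}$, and
\begin{align}\label{primary}
(L_k-L_0)\Phi-\Phi(L_k-L_0)=kp_1^2\,\Phi\qquad(k\in\Zbb).
\end{align}
Any form satisfying \eqref{primary} is called a \textbf{primary form} of type $\binom{p_3}{p_1\,p_2}$. By induction on the levels, a primary form is determined by $\bk{\Phi v_{p_2}|v_{p_3}}$. Since $v_{p_1}$ generates $W_{p_1}$, the form $\Phi$ determines $\mc Y$. Hence primary forms and intertwining operators of a given type are unique up to scalars.

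If all $p_i$ are non-degenerate, a non-zero $\mc Y$ exists. This is the Frenkel--Zhu formula, which holds when the source and the contragredient of the target are Verma modules \cite{Li99}; the Zhu bimodule of the Verma module $W_{p_1}$ is $\Cbb[x,y]$.

\begin{lm}\label{criterion}
$\mc Y$ is energy-bounded if and only if $N(E)$ has polynomial growth. The same holds for Heisenberg intertwining operators among the modules $F_p$.
\end{lm}

\begin{proof}
At most $2E+1$ modes contribute to $P_E\Phi P_E$, which proves the ``only if" part. Conversely, $\phi_n$ has norm at most $N(E+|n|)$ on level $E$, and it maps distinct levels to distinct levels. This gives \eqref{eb} for $w=v_{p_1}$. The vertex operators of the source and the target are energy-bounded, because the generating field satisfies linear energy bounds (cf.\ \cite{GW85,CKLW18}). In this situation, \eqref{eb} for one non-zero homogeneous vector of an irreducible charge space implies \eqref{eb} for all of them \cite[Cor.~3.7-(a)]{Gui19a}.
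\end{proof}

Set $c_i=\cos2\pi p_i$ and
\begin{align*}
D=1-c_1^2-c_2^2-c_3^2+2c_1c_2c_3=(\sin2\pi p_2\sin2\pi p_3)^2-(c_1-c_2c_3)^2.
\end{align*}
As $g_2,g_3$ run through the elements of $SU(2)$ with traces $2c_2,2c_3$, the number $\frac12\tr(g_2g_3)$ fills the interval with endpoints $c_2c_3\pm\sin2\pi p_2\sin2\pi p_3$. So $D\geq0$ is the condition stated in the introduction. Our main result is the following.

\begin{thm}\label{main}
Let $\mc Y$ be a non-zero intertwining operator of $L(1,0)$ of type $\binom{p_3}{p_1\,p_2}$.

(a) If $D\geq0$, then $\mc Y$ is energy-bounded.

(b) If $D<0$, then no $p_i$ is degenerate, and $\mc Y$ is not energy-bounded. More precisely, for every $n\in\Zbb$,
\begin{align*}
\lim_{E\to\infty}\frac{\log N(E)}{\sqrt E}=\lim_{E\to\infty}\frac{\log\|\phi_nP_E\|}{\sqrt E}=d,
\end{align*}
where $d>0$ is defined by $\cosh d=|c_1-c_2c_3|/|\sin2\pi p_2\sin2\pi p_3|$.
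\end{thm}

The example in the introduction is $(p_1,p_2,p_3)=(\frac13,\frac18,\frac18)$, for which $\cosh d=2$.

\section{The degenerate case}\label{degenerate}

We parametrize the circle by $\theta\in[0,2\pi]$, write $\oint$ for the mean value over it, and set $\hat f(n)=\oint fe^{-in\theta}$. Fix $p\in\mathbb R$. For a real function $\beta$ with $\hat\beta(0)=0$ and $|\hat\beta(n)|\leq|p/n|$, define a form on each Fock module by
\begin{align*}
\Gamma_\beta=\exp\Big(i\sqrt2\sum_{n>0}\hat\beta(n)\alpha_{-n}\Big)\exp\Big(i\sqrt2\sum_{n>0}\hat\beta(-n)\alpha_n\Big).
\end{align*}
When $\beta(\theta)=p(\pi-\theta)$, so that $\hat\beta(n)=p/(in)$, we write $\Gamma_\beta=\Gamma$. If the oscillators of $F_m$ and $F_{m+p}$ are identified, $\Gamma$ is the value at $z=1$ of the usual vertex operator $F_m\to F_{m+p}$. In particular it satisfies \eqref{primary} with $p_1=p$.

Only the oscillators with $n\leq E$ contribute to $P_E\Gamma_\beta P_E$. By the Weyl relation, their contribution is a unitary operator times $\exp(\sum_{1\leq n\leq E}n|\hat\beta(n)|^2)$. Thus
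\begin{align}\label{gamma}
\|P_E\Gamma_\beta P_E\|\leq(e(1+E))^{p^2}.
\end{align}
By lemma \ref{criterion}, all Heisenberg intertwining operators of type $\binom{F_{a+b}}{F_a\,F_b}$ are energy-bounded, as is well known \cite{TL04,Gui19b}. Hence so are their compressions to Virasoro submodules of $F_a,F_b,F_{a+b}$.

\begin{pp}\label{deg}
Suppose that $\mc Y\neq0$ has type $\binom{p_3}{p_1\,p_2}$ and that some $p_i$ is degenerate. Then $D=0$ and $\mc Y$ is energy-bounded.
\end{pp}

\begin{proof}
Suppose that exactly one of $a,b,a+b$ is degenerate. Call it $m$, and let $W_j\subset F_m$. Then the compression of the Heisenberg intertwining operator to $W_j$ is non-zero. If $F_m$ is the target, this holds because the modes of the intertwining operator span $F_m$. Otherwise it holds because a non-zero intertwining operator among irreducible modules does not vanish on any pair of non-zero vectors \cite[Prop.~11.9]{DL93}.

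We now recall the fusion rules. Let $p_2=j\geq0$ be degenerate. For $k>0$ and $\xi$ of weight $\Delta$, relation \eqref{primary} gives
\begin{align*}
\bk{\Phi L_{-k}\xi|v_{p_3}}=(\Delta+kp_1^2-p_3^2)\bk{\Phi\xi|v_{p_3}}.
\end{align*}
The singular vector vanishes in $W_j$. So $\Phi\neq0$ forces $R(p_1^2,p_3^2)=0$, where $R$ is a polynomial that is monic of degree $2j+1$ in its second variable. For generic $p_1$, the previous paragraph supplies the $2j+1$ roots $(p_1+m)^2$, $m=-j,-j+1,\dots,j$. Therefore $R=\prod_m(p_3^2-(p_1+m)^2)$ for all $p_1$.

The modules $W_p$ are self-dual, so the fusion rules are symmetric in the three weights \cite{FHL93}. Thus, whichever $p_i$ equals $\pm j$, the other two differ, after sign changes, by some $m\in\{-j,\dots,j\}$. This implies $D=0$. It also shows that either one or all of the $p_i$ are degenerate.

In the first case, $\mc Y$ is by uniqueness a multiple of one of the compressions above. In the second case, Milas \cite{Mil02} showed that the fusion rules are those of $\mathfrak{sl}_2$, and that they are all realized by compressing intertwining operators of the $A_1$ lattice VOA. The latter are direct sums of Heisenberg intertwining operators. So $\mc Y$ is energy-bounded in both cases.
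\end{proof}

From now on, $p_1,p_2,p_3$ are non-degenerate.

\section{Complex loops acting on free fermions}\label{loops}

We recall the standard structure of the Fock space $\mc F$ of two complex fermions (cf.\ \cite{Kac98,Was98}). For $f\in L^2([0,2\pi],\frac{d\theta}{2\pi};\Cbb^2)$ there is an operator $a(f)$, linear in $f$, with
\begin{align*}
\{a(f),a(g)^*\}=\bk{f|g},\qquad\{a(f),a(g)\}=0.
\end{align*}
The Hamiltonian $H\geq0$ kills the vacuum $\Omega$, and $a(e^{ir\theta}v)$ raises $H$ by $r$ for $r\in\Zbb+\frac12$, $v\in\Cbb^2$. On $\mc F$, we let $P_E$ be the projection onto $H\leq E$. For matrix-valued trigonometric polynomials $X,Y$, the currents satisfy $J(X)^*=J(X^*)$ and
\begin{align}\label{current}
[J(X),a(f)]=a(Xf),\qquad[J(X),J(Y)]=J([X,Y])+\oint\tr(iX'Y).
\end{align}

Let $\sigma=\mathrm{diag}(1,-1)$ and $\alpha_n=J(e^{-in\theta}\sigma)/\sqrt2$. The finite energy subspace of $\mc F$ is the sum of the \textbf{sectors}
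\begin{align*}
\mc F_{q,m}=F'_q\otimes F_m\qquad(q\in\Zbb,\ m\in q/2+\Zbb).
\end{align*}
Here $F'_q$ is the irreducible module of the scalar currents with $J(1)=q$, and $J(\sigma)=2m$ on $F_m$. The traceless currents commute with the scalar ones and represent $\widehat{\mathfrak{sl}}_2$ at level $1$. Their Sugawara operators $L_k$ coincide with those built from the $\alpha_n$. We have $L_0\leq H$, and for traceless $X$,
\begin{align}\label{virJ}
[J(X),L_k]=J(ie^{-ik\theta}X').
\end{align}

By a \textbf{Gevrey} function we mean a smooth function with $|f^{(k)}|\leq K^{k+1}(k!)^{3/2}$. This class contains bump functions. It is closed under products, derivatives, and composition with real-analytic maps. If $f$ is periodic or compactly supported, its Fourier transform is $O(e^{-b|n|^{2/3}})$ for some $b>0$. All loops below are Gevrey. Set
\begin{align*}
\Lambda=(1+H)^{1/2},\qquad\|\xi\|_s=\|e^{s\Lambda}\xi\|,\qquad\mc D=\{\xi\in\mc F:\|\xi\|_s<\infty\text{ for all }s\}.
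\end{align*}
Finite energy vectors are dense in the Fr\'echet space $\mc D$. Changing $H$ by $r$ changes $\Lambda$ by at most $|r|^{1/2}$. Hence $L_k$ and $J(X)$ act continuously on $\mc D$ for Gevrey $X$. So do $a(f)$ and $a(f)^*$ when $f$ is a \textbf{test function}, by which we mean a Gevrey function with compact support in $(0,2\pi)$.

We say that an operator $U$ on $\mc D$ has \textbf{loss} $r$ if $\|U\xi\|_s\leq K_s\|\xi\|_{s+r}$ for all $s\geq0$. It is \textbf{tempered} if for each $t\geq0$ there is $t'$ with $\|\Lambda^tU\xi\|\leq K_t\|\Lambda^{t'}\xi\|$. Write $\|X\|_{L^2}^2=\oint\tr X^*X$. The next lemma is a quantitative form of the integration theory of \cite{GW84}. It is proved in appendix \ref{appA}.

\begin{lm}\label{exp}
Let $X$ be a loop in $\mathfrak{sl}_2(\Cbb)$. Then $J(X)$ is tempered. The limits
\begin{align*}
e^{\tau J(X)}\xi=\lim_{E\to\infty}e^{\tau P_EJ(X)P_E}P_E\xi\qquad(\tau\in\mathbb R,\ \xi\in\mc D)
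\end{align*}
exist in $\mc D$. They define a differentiable group of continuous operators with generator $J(X)$ and formal adjoint $e^{\tau J(X^*)}$. The operator $e^{J(X)}$ has loss $\frac52\|X+X^*\|_{L^2}$, and it is tempered if $X^*=-X$.
\end{lm}

An \textbf{implementer} of a loop $g$ in $SL_2(\Cbb)$ is a product $U=e^{J(X_1)}\cdots e^{J(X_l)}$ such that $g=e^{X_1}\cdots e^{X_l}$. For a loop $A$ in $\mathfrak{sl}_2(\Cbb)$, put
\begin{align*}
g\cdot A=gAg^{-1}+ig'g^{-1},\qquad L_k^A=L_k+J(e^{-ik\theta}A)+\frac12\oint e^{-ik\theta}\tr A^2.
\end{align*}
The first formula defines an action of the loop group. For constant $A=p\sigma$, the second replaces $\alpha_0$ by $\alpha_0+\sqrt2p$ in the Sugawara formula. So the operators $L_k^{p\sigma}$ turn $F_m$ into $F_{m+p}$.

\begin{pp}\label{impl}
Every loop $g$ in $SL_2(\Cbb)$ has an implementer $U$ such that $U$ and $U^*$ have loss $5\|\log|g|\|_{L^2}$, and are tempered if $g$ is unitary. Every implementer of $g$ satisfies, for test functions $f$,
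\begin{align}\label{cov}
Ua(f)=a(gf)U,\qquad Ua(f)^*=a((g^*)^{-1}f)^*U,\qquad UL_k^A=L_k^{g\cdot A}U.
\end{align}
\end{pp}

\begin{proof}
Write $g=ue^X$ with $u$ unitary and $X=\log|g|$. Since $SU(2)$ is simply connected and Gevrey loops are uniformly dense in continuous ones, $u$ is a finite product of loops uniformly close to $1$. Each of these is the exponential of an anti-hermitian loop. So the first claim follows from lemma \ref{exp}.

By \eqref{current} and \eqref{virJ},
\begin{align*}
[J(X),L_k^A]=J\big(e^{-ik\theta}([X,A]+iX')\big)+\oint e^{-ik\theta}\tr(iX'A)=\frac d{d\tau}\Big|_{\tau=0}L_k^{e^{\tau X}\cdot A}.
\end{align*}
Hence $e^{-\tau J(X)}L_k^{e^{\tau X}\cdot A}e^{\tau J(X)}$ is constant in $\tau$. This proves the last relation of \eqref{cov} for $g=e^X$, and therefore for products. The first two follow in the same way from \eqref{current} and its adjoint.
\end{proof}

The forms $\Gamma_\beta$ are defined on $\mc F$ and preserve each sector. By \eqref{gamma} and a dyadic decomposition in the energy,
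\begin{align}\label{gammaform}
|\bk{\Gamma_\beta\xi|\eta}|\leq K\|\Lambda^t\xi\|\,\|\Lambda^t\eta\|,\qquad t=2p^2+1,
\end{align}
where $K$ depends only on $p$. So they extend to continuous forms on $\mc D$. The form $\Gamma$ behaves like an implementer of the discontinuous loop $\nu(\theta)=e^{ip(\pi-\theta)\sigma}$.

\begin{lm}\label{vertex}
Let $f$ be a test function and let $A$ be a loop in $\mathfrak{sl}_2(\Cbb)$ vanishing near $\theta=0$. Then $B=\nu A\nu^{-1}+p\sigma$ is a Gevrey loop, and as forms on $\mc D$,
\begin{gather*}
\Gamma a(f)=a(\nu f)\Gamma,\qquad\Gamma a(f)^*=a(\nu f)^*\Gamma,\\
(L_k^B-L_0^B)\Gamma-\Gamma(L_k^A-L_0^A)=kp^2\,\Gamma.
\end{gather*}
\end{lm}

\begin{proof}
Let $\beta_\epsilon$ be the periodic convolution of $p(\pi-\theta)$ with an even Gevrey probability density supported in $[-\epsilon,\epsilon]$. The bound \eqref{gammaform} is uniform in $\epsilon$, so $\Gamma_{\beta_\epsilon}\to\Gamma$ as forms on $\mc D$. By the Weyl relation, $\Gamma_{\beta_\epsilon}$ is a scalar multiple of $e^{J(i\beta_\epsilon\sigma)}$. Thus it satisfies \eqref{cov} with $g=e^{i\beta_\epsilon\sigma}$, which equals $\nu$ on $[\epsilon,2\pi-\epsilon]$. Letting $\epsilon\to0$ gives the first two relations.

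The difference $L_k^{g\cdot A}-L_k^{g\cdot0}$ depends only on $g$ near the support of $A$. For small $\epsilon$ it therefore equals $L_k^B-L_k^{p\sigma}$. It follows that $\Gamma(L_k^A-L_k)=(L_k^B-L_k^{p\sigma})\Gamma$. This reduces the last relation to the case $A=0$, where it is \eqref{primary} for the Heisenberg vertex operator.
\end{proof}

\section{The monodromy field}\label{monodromy}

Put
\begin{align*}
u=\frac{c_1-c_2c_3}{\sin2\pi p_2\sin2\pi p_3},
\end{align*}
so that $D$ has the sign of $1-u^2$. Choose $C\in SL_2(\Cbb)$ with
\begin{align}\label{Cu}
C_{11}C_{22}+C_{12}C_{21}=u.
\end{align}
For $\theta\in[0,2\pi]$, define
\begin{align*}
\gamma(\theta)=e^{-ip_3\theta\sigma}Ce^{ip_2\theta\sigma},\qquad\nu(\theta)=e^{ip_1(\pi-\theta)\sigma}.
\end{align*}
Then $\gamma\cdot(p_2\sigma)=p_3\sigma$ on $(0,2\pi)$. The matrix $\gamma(2\pi)^{-1}\gamma(0)=e^{-2\pi ip_2\sigma}C^{-1}e^{2\pi ip_3\sigma}C$ has trace
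\begin{align*}
2c_2c_3+2u\sin2\pi p_2\sin2\pi p_3=2c_1\neq\pm2.
\end{align*}
Hence there is $S\in SL_2(\Cbb)$ such that
\begin{align}\label{S}
\gamma(2\pi)^{-1}\gamma(0)=S^{-1}e^{2\pi ip_1\sigma}S=S^{-1}\nu(2\pi)^{-1}\nu(0)S.
\end{align}

\begin{lm}\label{factor}
Let $\gamma_2$ be a loop in $SL_2(\Cbb)$ equal to $Se^{ip_2\theta\sigma}$ for all small $|\theta|$. Then $\gamma_1=\gamma\gamma_2^{-1}\nu^{-1}$ is a Gevrey loop.
\end{lm}

\begin{proof}
Near $\theta_0\in\{0,2\pi\}$ we have
\begin{align*}
\gamma_1(\theta_0+\theta)=e^{-ip_3\theta\sigma}\,\gamma(\theta_0)S^{-1}\nu(\theta_0)^{-1}\,e^{ip_1\theta\sigma}.
\end{align*}
By \eqref{S}, the constant matrix in the middle is the same for both values of $\theta_0$.
\end{proof}

Choose such a $\gamma_2$, and choose implementers $U_1,U_2$ of $\gamma_1,\gamma_2$. Let $\Gamma$ be the form of lemma \ref{vertex} with $p=p_1$. The \textbf{monodromy field} is the continuous form $\Psi=U_1\Gamma U_2$ on $\mc D$, that is,
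\begin{align*}
\bk{\Psi\xi|\eta}=\bk{\Gamma U_2\xi|U_1^*\eta}.
\end{align*}
It is non-zero because $U_2$ and $U_1^*$ are invertible. Since $\gamma=\gamma_1\nu\gamma_2$, proposition \ref{impl} and lemma \ref{vertex} give, for test functions $f$,
\begin{align}\label{fermi}
\Psi a(f)=a(\gamma f)\Psi,\qquad\Psi a(f)^*=a((\gamma^*)^{-1}f)^*\Psi.
\end{align}
Moreover, $\Psi$ commutes with the scalar currents. So it preserves $q$, and its compression from $\mc F_{q,n}$ to $\mc F_{q,m}$ is $1\otimes\Psi^q_{m,n}$ for a form $\Psi^q_{m,n}$ on $F_n\times F_m$.

\begin{pp}\label{compress}
$\Psi^q_{m,n}$ is a primary form of type $\binom{p_3+m}{p_1\ \ p_2+n}$.
\end{pp}

\begin{proof}
The loop $A=\gamma_2\cdot(p_2\sigma)$ vanishes near $0$. The loop $B$ of lemma \ref{vertex} equals $\nu\cdot A$ on $(0,2\pi)$. So $\gamma_1\cdot B=p_3\sigma$ there, and hence everywhere. By \eqref{cov} and lemma \ref{vertex},
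\begin{align*}
(L_k^{p_3\sigma}-L_0^{p_3\sigma})\Psi-\Psi(L_k^{p_2\sigma}-L_0^{p_2\sigma})=kp_1^2\,\Psi.
\end{align*}
Under $L_k^{p_2\sigma}$ the space $F_n$ is $W_{p_2+n}$, and under $L_k^{p_3\sigma}$ the space $F_m$ is $W_{p_3+m}$.
\end{proof}

We need to know which compressions are non-zero. Let $e_1,e_2$ be the standard basis of $\Cbb^2$, and fix a real test function $\chi$ with $\oint\chi^2=1$. For $\omega>0$, put $f_j^\pm=\chi e^{\pm i\omega\theta}e^{-ip_2\theta\sigma}e_j$. The \textbf{particle doublet} and the \textbf{hole doublet} of frequency $\omega$ are respectively
\begin{align*}
(x_1,x_2)=\big(a(f_1^+),\,a(f_2^+)\big),\qquad(x_1,x_2)=\big(a(f_2^-)^*,\,-a(f_1^-)^*\big).
\end{align*}
Define $(y_1,y_2)$ in the same way with $p_3$ in place of $p_2$. For both kinds of doublet, \eqref{fermi} and $\det C=1$ give
\begin{align}\label{doublet}
\Psi x_j=\sum_iC_{ij}\,y_i\Psi,\qquad y_i^*y_j=\delta_{ij}-y_jy_i^*.
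\end{align}
Particles raise $q$ by $1$ and holes lower it by $1$. In both cases $x_j$ and $y_j$ raise $m$ by $w_j$, where $w_1=\frac12$ and $w_2=-\frac12$.

If $z$ is one of these operators, write $z=\sum_rz(r)$, where $z(r)$ raises $H$ by $r\in\Zbb+\frac12$. By the decay of $\hat\chi$,
\begin{align}\label{freq}
\|z(r)\|\leq Ke^{-b|r-\omega|^{2/3}},
\end{align}
with $K,b>0$ independent of $\omega$. The same holds for $z^*$ with $-\omega$ in place of $\omega$.

\begin{pp}\label{shift}
If $\Psi^q_{m,n}\neq0$ and $C_{ij}\neq0$, then $\Psi^{q\pm1}_{m+w_i,n+w_j}\neq0$ for both signs. In particular, if no entry of $C$ vanishes, then $\Psi^0_{0,0}\neq0$.
\end{pp}

\begin{proof}
Choose finite energy vectors $\xi\in\mc F_{q,n}$ and $\eta\in\mc F_{q,m}$ with $\bk{\Psi\xi|\eta}\neq0$. For either kind of doublet, \eqref{doublet} gives
\begin{align*}
\bk{\Psi x_j\xi|y_i\eta}=C_{ij}\bk{\Psi\xi|\eta}-\sum_lC_{lj}\bk{\Psi\xi|y_iy_l^*\eta}.
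\end{align*}
Fix $s\geq0$. Since $H\geq0$, the components of $y_l^*$ that lower $H$ by more than a fixed amount kill $\eta$. So \eqref{freq} gives $\|y_l^*\eta\|_s=O(e^{-b\omega^{2/3}/2})$. The operator norm of $y_i$ with respect to $\|\cdot\|_s$ is $O(e^{s\sqrt\omega})$. Thus $y_iy_l^*\eta\to0$ in $\mc D$ as $\omega\to\infty$, and the left hand side is non-zero for large $\omega$.

For the last claim, some compression is non-zero because $\Psi\neq0$, and the steps just described connect any two triples $(q,m,n)$.
\end{proof}

\section{Proof for the non-degenerate types}\label{proofs}

Normalize $\Phi$ so that $\bk{\Phi v_{p_2}|v_{p_3}}=1$. By proposition \ref{compress} and the uniqueness of primary forms,
\begin{align}\label{identify}
\Psi^0_{0,0}=\bk{\Psi\Omega|\Omega}\,\Phi.
\end{align}
On $\mc F_{0,0}=F'_0\otimes F_0$, the operator $H$ is the sum of the levels of the two factors. Consequently, the compression of $P_E\Psi P_E$ to $\mc F_{0,0}$ has norm $|\bk{\Psi\Omega|\Omega}|\,N(E)$. Fix a real periodic Gevrey function $\mu$ with $\mu(\theta)=p_2\theta$ for small $|\theta|$.

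\subsubsection*{Proof for $D\geq0$}

\begin{pp}\label{bounded}
If $D\geq0$, then $N(E)$ has polynomial growth.
\end{pp}

\begin{proof}
Suppose $D>0$, so that $|u|<1$. Let $C$ be the real rotation matrix of angle $\psi$, where $\cos2\psi=u$. Then \eqref{Cu} holds and no entry of $C$ vanishes. We may take $S\in SU(2)$ and $\gamma_2=Se^{i\mu\sigma}$. Both $\gamma_1$ and $\gamma_2$ are then unitary, so $U_1^*$ and $U_2$ can be chosen tempered. By \eqref{gammaform}, $\|P_E\Psi P_E\|$ has polynomial growth. Since $\bk{\Psi\Omega|\Omega}\neq0$ by proposition \ref{shift}, so does $N(E)$.

Suppose $D=0$. Then $c_1=\cos2\pi(p_3\pm p_2)$. After changing the signs of the $p_i$, we may assume that $p_3=p_1+p_2+l$ with $l\in\Zbb_{\geq0}$. Apply section \ref{monodromy} to the non-degenerate triple $(p_1,p_2,p_1+p_2)$, for which $u=1$, with $C=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

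The matrix $\gamma(2\pi)^{-1}\gamma(0)$ is upper triangular with diagonal part $e^{2\pi ip_1\sigma}$. So we may take $S=e^{Z_2}$ with $Z_2$ strictly upper triangular. Let $\gamma_2=e^{Z_2}e^{i\mu\sigma}$. Then $\gamma_1=e^{-i(\mu+\pi p_1)\sigma}e^{Z_1}$ for a strictly upper triangular loop $Z_1$. Choose
\begin{align*}
U_1=R_1e^{J(Z_1)},\qquad U_2=e^{J(Z_2)}R_2,\qquad R_1=e^{J(-i(\mu+\pi p_1)\sigma)},\qquad R_2=e^{J(i\mu\sigma)}.
\end{align*}
The operators $R_1,R_2$ preserve each sector, and $J(Z_1),J(Z_2)$ raise $m$ by $1$. By the definition of the exponentials in lemma \ref{exp}, the compression of $\Psi$ from $\mc F_{0,0}$ to $\mc F_{0,k}$ is given, for $k\geq0$, by the finite sum
\begin{align*}
\sum_{j=0}^k\frac1{j!(k-j)!}\,R_1J(Z_1)^j\,\Gamma\,J(Z_2)^{k-j}R_2.
\end{align*}
Every factor other than $\Gamma$ is tempered, and so is its adjoint. Hence $\|P_E\Psi^0_{k,0}P_E\|$ has polynomial growth.

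For $k=0$ the sum is $R_1\Gamma R_2$, so $\Psi^0_{0,0}\neq0$. Applying proposition \ref{shift} alternately with $C_{12}$ and $C_{11}$, we get $\Psi^0_{l,0}\neq0$. By proposition \ref{compress}, this is a non-zero multiple of $\Phi$.
\end{proof}

\subsubsection*{Proof for $D<0$}

Changing the sign of $p_3$ if necessary, assume $u>1$. Then $u=\cosh d$. Put
\begin{align*}
\varsigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad C=e^{d\varsigma/2}=\begin{pmatrix}\cosh(d/2)&\sinh(d/2)\\\sinh(d/2)&\cosh(d/2)\end{pmatrix}.
\end{align*}
Then \eqref{Cu} holds. By proposition \ref{shift}, $\bk{\Psi\Omega|\Omega}\neq0$ for every choice of $\gamma_2,U_1,U_2$.

\begin{pp}\label{upper}
$\limsup_{E\to\infty}E^{-1/2}\log N(E)\leq d$.
\end{pp}

\begin{proof}
Write $S=e^Zk$ with $Z$ hermitian and $k\in SU(2)$. Let $0<\delta<1$. Choose a Gevrey function $0\leq\rho\leq1$ on the circle, supported in the arc $(-\delta,\delta)$ and equal to $1$ near $0$. Take $\gamma_2=e^{\rho Z}ke^{i\mu\sigma}$. Choose a unitary loop $g$ equal to $e^{-ip_3\theta\sigma}$ on $[\delta,2\pi-\delta]$, and write $\gamma_1=gC\gamma_3$.

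On $[\delta,2\pi-\delta]$, both $\gamma_2$ and $\gamma_3=e^{ip_2\theta\sigma}\gamma_2^{-1}\nu^{-1}$ are unitary. Their supremum norms are bounded independently of $\delta$. By proposition \ref{impl}, they have implementers which, together with their adjoints, have loss $O(\sqrt\delta)$. The loop $g$ has an implementer with loss $0$.

Finally, $J(\varsigma)$ is conjugate to $J(\sigma)$ by a unitary commuting with $H$. On $\mc F_{q,m}$ we have $J(\sigma)=2m$ and $H\geq m^2$. So $|J(\varsigma)|\leq2\Lambda$, and the implementer $e^{dJ(\varsigma)/2}$ of $C$ has loss $d$.

With these choices, $U_2$ has loss $O(\sqrt\delta)$ and $U_1^*$ has loss $d+O(\sqrt\delta)$. By \eqref{gammaform},
\begin{align*}
\|P_E\Psi P_E\|\leq K_\delta\,e^{(d+O(\sqrt\delta))\sqrt{1+E}}.
\end{align*}
By \eqref{identify}, a bound of the same form holds for $N(E)$. Since $N(E)$ does not depend on $\delta$, we may let $\delta\to0$.
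\end{proof}

\begin{pp}\label{lower}
$\liminf_{E\to\infty}E^{-1/2}\log N(E)\geq d$.
\end{pp}

\begin{proof}
Fix one monodromy field, and rescale it so that $\bk{\Psi\Omega|\Omega}=1$. By continuity there is $s_0\geq0$ with
\begin{align}\label{apriori}
|\bk{\Psi\xi|\eta}|\leq K\|\xi\|_{s_0}\|\eta\|_{s_0}.
\end{align}

\textbf{Step 1: the test vectors.} Fix $0<\delta<1$ and put $\lambda=1+\delta$. Since $2\pi/\lambda<2\pi$, there is a real test function $\chi$, extended by zero to $\mathbb R$, such that
\begin{align*}
\sum_{n\in\Zbb}\chi(\theta+2\pi n/\lambda)^2=\lambda.
\end{align*}
(Divide a sufficiently wide bump function by the square root of the periodization of its square, and rescale.) Then the functions $\chi e^{i\lambda j\theta}$, $j\in\Zbb$, are orthonormal.

Let $M$ be a large integer and $Q=\lceil\delta M\rceil$. Take the particle and the hole doublets of frequencies $\lambda j$, where $Q<j\leq Q+M$. Denote them by $(x_1^k,x_2^k)$ and $(y_1^k,y_2^k)$, where $1\leq k\leq2M$, and denote their frequencies by $\omega_k$. By orthonormality, the operators $y_i^k$ and their adjoints anticommute for distinct $k$. For $v=(v_1,v_2)\in\Cbb^2$, put
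\begin{align*}
x^k[v]=v_1x_1^k+v_2x_2^k,\qquad\mathbf x[v]=x^1[v]\cdots x^{2M}[v],
\end{align*}
and define $y^k[v],\mathbf y[v]$ similarly. By \eqref{doublet},
\begin{align}\label{multi}
\Psi\,\mathbf x[v]=\mathbf y[Cv]\,\Psi.
\end{align}
For unit vectors $v$, the operators $x^k[v]$ and $y^k[v]$ have norm $1$ and satisfy \eqref{freq} uniformly.

Let $\epsilon_\psi=(e^{i\psi},e^{-i\psi})/\sqrt2$, and define by averaging over $\psi\in[0,2\pi]$
\begin{align*}
\xi_M=\oint\mathbf x[\epsilon_\psi]\Omega,\qquad\eta_M=\oint\mathbf y[\epsilon_\psi]\Omega.
\end{align*}
These vectors have norm at most $1$. They have $q=0$ because there are $M$ particles and $M$ holes, and $m=0$ because of the averaging.

\textbf{Step 2: their energy.} We claim that for each $s\geq0$ and all large $M$,
\begin{align}\label{energy}
\|\xi_M\|_s,\ \|\eta_M\|_s\leq2e^{s(1+3\delta)M}.
\end{align}
Split each factor $z=x^k[\epsilon_\psi]$ into $\sum_{r\leq\omega_k+Q}z(r)$ and the individual terms $z(\omega_k+\varrho)$ with $\varrho>Q$. The first part is a creation or annihilation operator of a vector of norm at most $1$, so it has norm at most $1$. Expand $\mathbf x[\epsilon_\psi]\Omega$ accordingly. The energy of a term is at most $E_M=\sum_k(\omega_k+Q)$ plus the sum of the $\varrho$'s occurring in it. By \eqref{freq},
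\begin{align*}
\|\mathbf x[\epsilon_\psi]\Omega\|_s\leq e^{s\sqrt{1+E_M}}\prod_{k=1}^{2M}\Big(1+K\sum_{\varrho>Q}e^{-b\varrho^{2/3}+s\varrho^{1/2}}\Big),
\end{align*}
where in each factor $\varrho$ runs through a coset of $\Zbb$. The product tends to $1$ as $M\to\infty$. Also $E_M=(1+5\delta+2\delta^2)M^2+O(M)$, and $1+5\delta+2\delta^2<(1+3\delta)^2$. This proves \eqref{energy} for $\xi_M$. The proof for $\eta_M$ is the same.

\textbf{Step 3: approximate orthogonality.} Let $v,v'$ be unit vectors. By \eqref{doublet},
\begin{align*}
\mathbf y[v']^*\mathbf y[v]\Omega=\prod_{k=1}^{2M}\big(\bk{v|v'}-y^k[v]y^k[v']^*\big)\Omega.
\end{align*}
Apart from $\bk{v|v'}^{2M}\Omega$, the expansion of this product has one term for each non-empty $I\subset\{1,\dots,2M\}$. That term is a scalar of modulus at most $1$ times
\begin{align*}
\zeta_I=\prod_{k\in I}y^k[v]\prod_{k\in I}y^k[v']^*\,\Omega.
\end{align*}
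Let $n=|I|$. Expand the starred factors into components raising $H$ by $-\omega_k+\varrho_k$, and the other factors into components raising $H$ by $\omega_k+\varrho_k'$. The resulting term has energy $\sum_{k\in I}(\varrho_k+\varrho_k')$. Since $H\geq0$ and the starred factors act first, the term vanishes unless $\sum\varrho_k\geq\sum\omega_k\geq nQ$. In that case $\sum|\varrho_k|^{2/3}\geq(nQ)^{2/3}$.

We use half of the exponent in \eqref{freq} for this gain. The other half makes the sums over $\varrho_k,\varrho_k'$ converge against the weights $e^{s_0|\varrho|^{1/2}}$. Hence
\begin{align*}
\|\zeta_I\|_{s_0}\leq K^ne^{-\frac b2(nQ)^{2/3}}\leq e^{-b'nM^{1/3}}
\end{align*}
for some $b'>0$ and all large $M$, where the last step uses $n\leq2M$ and $Q\geq\delta M$. Summing over $I$, we obtain, uniformly in $v$ and $v'$,
\begin{align}\label{orth}
\big\|\mathbf y[v']^*\mathbf y[v]\Omega-\bk{v|v'}^{2M}\Omega\big\|_{s_0}\leq\big(1+e^{-b'M^{1/3}}\big)^{2M}-1=O(M^{-3}).
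\end{align}

\textbf{Step 4: the matrix element.} By \eqref{multi},
\begin{align*}
\bk{\Psi\,\mathbf x[\epsilon_\psi]\Omega\,|\,\mathbf y[\epsilon_{\psi'}]\Omega}=\bk{\Psi\Omega\,|\,\mathbf y[C\epsilon_\psi]^*\mathbf y[\epsilon_{\psi'}]\Omega}.
\end{align*}
We have $\|C\epsilon_\psi\|^{2M}\leq e^{dM}$. So by \eqref{apriori} and \eqref{orth}, the right hand side equals $\bk{C\epsilon_\psi|\epsilon_{\psi'}}^{2M}+O(M^{-3}e^{dM})$. Averaging over $\psi$ and $\psi'$ gives
\begin{align*}
\bk{\Psi\xi_M|\eta_M}=\bk{C^{\otimes2M}\kappa|\kappa}+O(M^{-3}e^{dM}),\qquad\kappa=\oint\epsilon_\psi^{\otimes2M}.
\end{align*}
The operator $C^{\otimes2M}$ is positive, and $\epsilon_0^{\otimes2M}$ is a unit eigenvector with eigenvalue $e^{dM}$. Moreover,
\begin{align*}
\bk{\kappa|\epsilon_0^{\otimes2M}}=\oint\cos^{2M}\psi=4^{-M}\binom{2M}M\geq\frac1{2M+1}.
\end{align*}
Therefore, for large $M$,
\begin{align}\label{element}
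|\bk{\Psi\xi_M|\eta_M}|\geq\frac{e^{dM}}{2(2M+1)^2}.
\end{align}

\textbf{Step 5: the energy cutoff.} Given a large $E$, let $M=\lfloor\sqrt E/(1+4\delta)\rfloor$. For $s\geq s_0$, \eqref{energy} gives
\begin{align*}
\|(1-P_E)\xi_M\|_{s_0}\leq e^{-(s-s_0)(1+4\delta)M}\|\xi_M\|_s\leq2e^{(5s_0-s\delta)M},
\end{align*}
and likewise for $\eta_M$. Also $\|\xi_M\|_{s_0},\|\eta_M\|_{s_0}\leq2e^{4s_0M}$. Fix $s$ with $s\delta>9s_0$. By \eqref{apriori}, replacing $\xi_M,\eta_M$ by $P_E\xi_M,P_E\eta_M$ changes the left hand side of \eqref{element} by $o(1)$. By \eqref{identify},
\begin{align*}
N(E)\geq\frac{e^{dM}}{2(2M+1)^2}-o(1).
\end{align*}
Thus $\liminf E^{-1/2}\log N(E)\geq d/(1+4\delta)$, and $\delta$ was arbitrary.
\end{proof}

Part (a) of theorem \ref{main} follows from propositions \ref{deg} and \ref{bounded} and lemma \ref{criterion}. In part (b), the weights are non-degenerate by proposition \ref{deg}. Propositions \ref{upper} and \ref{lower} give the first limit, so $\mc Y$ is not energy-bounded by lemma \ref{criterion}. The second limit is deduced from the first in appendix \ref{appB}. This proves theorem \ref{main}.

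\appendix

\section{Proof of lemma \ref{exp}}\label{appA}

Let $T^1,T^2,T^3$ be a trace-orthonormal basis of the traceless hermitian matrices, and put $J^i_n=J(e^{-in\theta}T^i)$. The Sugawara formula $6L_0=\sum_i(J^i_0J^i_0+2\sum_{n>0}J^i_{-n}J^i_n)$ and \eqref{current} give
\begin{align}\label{sug}
\sum_i\sum_{n\geq0}\|J^i_n\xi\|^2\leq6\|\Lambda\xi\|^2,\qquad\|J^i_{-n}\xi\|^2=\|J^i_n\xi\|^2+n\|\xi\|^2.
\end{align}
Write $J=J(X)=\sum_nJ_{(n)}$, where $J_{(n)}=J(\hat X(n)e^{in\theta})$. This operator maps the eigenspace $\Lambda=\ell$ to the eigenspace $\Lambda=\ell'$, where $|\ell'-\ell|\leq\min(|n|^{1/2},|n|/\ell)$. By \eqref{sug}, its norm there is at most $K\|\hat X(n)\|(1+|n|)^{1/2}\ell$.

Let $w(\ell)$ be $e^{s\ell}$ or $\ell^s$, where $s\in\mathbb R$. Since $\log w$ is $|s|$-Lipschitz on $[1,\infty)$,
\begin{align*}
|w(\ell')/w(\ell)-1|\leq|s|\,|n|\,\ell^{-1}e^{|s||n|^{1/2}}.
\end{align*}
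Summing over $n$ and using the decay of $\hat X(n)$, we find that
\begin{align}\label{conj}
w(\Lambda)Jw(\Lambda)^{-1}-J\quad\text{is bounded, locally uniformly in }s.
\end{align}
In particular, $J$ is tempered.

Suppose for a moment that $X$ is hermitian. Then $J=J^\downarrow+(J^\downarrow)^*$, where $J^\downarrow=\frac12J_{(0)}+\sum_{n<0}J_{(n)}$. By \eqref{sug} and the Cauchy--Schwarz inequality, $\|J^\downarrow\xi\|\leq\sqrt6\|X\|_{L^2}\|\Lambda\xi\|$. The proof of \eqref{conj} applies to $J^\downarrow$ as well. With $w(\ell)=\ell^{-1/2}$ it gives
\begin{align}
|\bk{J\xi|\xi}|&\leq2\|\Lambda^{-1/2}J^\downarrow\xi\|\,\|\Lambda^{1/2}\xi\|\nonumber\\
&\leq2\big(\sqrt6\|X\|_{L^2}\|\Lambda^{1/2}\xi\|+K\|\xi\|\big)\|\Lambda^{1/2}\xi\|\nonumber\\
&\leq5\|X\|_{L^2}\bk{\Lambda\xi|\xi}+K\|\xi\|^2.\label{form}
\end{align}
The last step uses $2\sqrt6<5$ and $X\neq0$. For $X=0$ the resulting inequality is trivial.

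Return to a general $X$. Put $r=\frac52\|X+X^*\|_{L^2}$ and $J_E=P_EJP_E$, which acts on a finite-dimensional space. For $\tau\geq0$, let $\zeta(\tau)=e^{(s-r\tau)\Lambda}e^{\tau J_E}P_E\xi$. Apply \eqref{conj}, and apply \eqref{form} to the hermitian part of $X$. This gives
\begin{align*}
\frac12\frac d{d\tau}\|\zeta\|^2\leq-r\bk{\Lambda\zeta|\zeta}+\mathrm{Re}\bk{J\zeta|\zeta}+K\|\zeta\|^2\leq K\|\zeta\|^2.
\end{align*}
The same argument applies to $-X$. By Gronwall's inequality,
\begin{align}\label{gronwall}
\|e^{\tau J_E}P_E\xi\|_s\leq K\|\xi\|_{s+r|\tau|},
\end{align}
uniformly in $E$ and locally uniformly in $s$ and $\tau$. If $X^*=-X$, the same computation with the weight $\Lambda^t$ gives $\|\Lambda^te^{\tau J_E}P_E\xi\|\leq K\|\Lambda^t\xi\|$.

As $E\to\infty$, we have $J_E\to J$ and $P_E\to1$ in the operator norm from $\|\cdot\|_{s+1}$ to $\|\cdot\|_s$, for each $s$. By Duhamel's formula and \eqref{gronwall}, the vectors $e^{\tau J_E}P_E\xi$ converge in $\mc D$, locally uniformly in $\tau$. The estimates, the group law, the differential equation and the formula for the adjoint all pass to the limit. \qed

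\section{The growth of a single mode}\label{appB}

Assume $D<0$ and fix $n\in\Zbb$. Since $\phi_n$ is a Fourier coefficient of $\Phi$ with respect to rotations, $\|\phi_nP_E\|\leq N(E+|n|)$. For the reverse inequality, \eqref{primary} gives
\begin{align*}
[L_{n'-n},\phi_n]=h(n,n')\,\phi_{n'},\qquad h(n,n')=p_3^2-p_2^2-n'+(n'-n)p_1^2.
\end{align*}
Since $p_1^2\neq0,1$, the function $h$ is affine and non-constant in each variable. So $h(n,n')$ vanishes for at most one integer $n'$, and it is bounded away from $0$ for the others. Only the modes with $|n'|\leq E$ contribute to $P_E\Phi P_E$. For these, the estimate $\|L_k\xi\|\leq K(1+|k|)^{3/2}\|(1+L_0)\xi\|$ of \cite{GW85} gives
\begin{align*}
\|P_E\phi_{n'}P_E\|\leq K(1+E)^3\|\phi_nP_{E+|n|}\|\qquad\text{whenever }h(n,n')\neq0.
\end{align*}
If $h(n,n')=0$, fix an integer $n''\neq n,n'$. Then $h(n,n'')\neq0$ and $h(n'',n')\neq0$, and we apply the same estimate twice. Summing over $n'$, we find $K$ and $t$, depending on $n$, such that
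\begin{align*}
N(E)\leq K(1+E)^t\|\phi_nP_{E+K}\|.
\end{align*}
Hence $E^{-1/2}\log\|\phi_nP_E\|$ has the same limit as $E^{-1/2}\log N(E)$, namely $d$. \qed

\end{document}
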